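\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\newtheorem{defin}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\pool}{\textsc{PoolGreedy}}

\title{Greedy Column Subset Selection\\ in the Optimal Number of Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many rounds of communication are needed for column subset selection and sparse regression when the candidate columns are spread over many machines. Altschuler et al.\ (2016) obtain a $(1-\eps)$ approximation in $O(\kappa/\eps)$ rounds, where $\kappa$ is the condition number of the optimal columns. We show that the right answer is $(\frac{\pi}{4}+o(1))\sqrt{\kappa/\eps}$. The upper bound is attained by a greedy algorithm with no momentum and no step sizes. The lower bound is unconditional and applies to every protocol with sublinear communication. The same algorithm has exactly the best possible approximation ratio for each number of rounds $t$. When the optimal columns are orthogonal, this ratio is $\cos^2\frac{\pi}{4t+2}$. We also find the round complexity, up to constants, as a joint function of $\eps$, the number of optimal columns, and their extreme singular values. That bound is reached while selecting only a constant factor more columns than sequential greedy needs.
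\end{abstract}

\section{Introduction}

A common way to simplify a dataset is to keep a few features whose linear combinations explain most of it. In generalized column subset selection (GCSS), we are given a target matrix $A$, a matrix $B$ of $n$ candidate columns, and an integer $k$. The goal is a set $S$ of $k$ columns of $B$ that maximizes
\[ f(S)=\norm{\Pi_S A}_F^2, \]
where $\Pi_S$ projects onto the span of $S$. The case $A=B$ is column subset selection (CSS). The case where $A$ has one column is sparse linear regression.

The standard heuristic is the greedy algorithm. Let $\sigma$ and $L$ be the smallest and largest squared singular values of the normalized optimal columns, and let $\kappa=L/\sigma$. Altschuler et al.~\cite{ABF} proved that greedy reaches $(1-\eps)f(\opt)$ after $O(k/(\sigma\eps))$ steps. Nothing is assumed about the other columns of $B$, which may be highly redundant.

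Greedy steps are sequential, and in a distributed system each one costs a round of communication. For columns partitioned at random, \cite{ABF} gave an algorithm with ratio $1/(8\kappa)$ in one round, and $1-\eps$ in $O(\kappa/\eps)$ rounds. The latter selects $O(\kappa k/(\sigma\eps))$ columns. This leaves open whether the dependence on $\kappa$ is necessary, whether distribution must enlarge the solution, and how many rounds the problem really takes. We answer all three questions.

\subsection{Our contributions}

{\em Greedy accelerates.} We study \pool, in which a coordinator runs greedy on the columns it holds, and the machines send it the columns that it should have preferred. This gives a $(1-\eps)$ approximation in
\begin{equation}\label{eq:rounds}
O\Big(\min\Big\{\,k,\ \sqrt{\kappa/\eps},\ \big(k/(\sigma\eps)\big)^{1/3}\Big\}\Big)
\end{equation}
rounds (Theorem~\ref{thm:upper}). It selects $O(k/(\sigma\eps))$ columns, and each machine sends that many columns in expectation over all rounds together. Compared with~\cite{ABF}, the number of rounds drops to at most its square root, while the solution size and communication drop by a factor $\kappa$.

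{\em A matching lower bound.} No protocol with sublinear communication improves on \eqref{eq:rounds} by more than a constant factor, for any $k$, $\sigma\le\frac12$, $L\ge2$ and $\eps\le\frac18$ (Theorem~\ref{thm:lower-all}). The protocol may use arbitrary messages and unlimited computation, and may output any $o(n)$ columns.

{\em The exact ratio.} For every $t$ and $\kappa$ we identify the best ratio $\rho_t(\kappa)$ achievable in $t$ rounds, and show that \pool\ attains it (Theorems~\ref{thm:exact} and~\ref{thm:lower-exact}). In this exact statement the condition number is measured after the best rescaling of the optimal columns. The ratio is the value of an extremal problem about $(t+1)\times(t+1)$ matrices, and
\begin{equation}\label{eq:rho}
\frac{1}{1+\kappa\tan^2\frac{\pi}{4t+2}}\ \le\ \rho_t(\kappa)\ \le\ \frac{1}{1+\kappa/(4t^2)} .
\end{equation}
These bounds, and the following statements, hold with the unit-length normalization of~\cite{ABF} as well.
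\begin{itemize}
\item As $\eps\to0$, uniformly in $\kappa$, a $(1-\eps)$ approximation takes $(\frac\pi4+o(1))\sqrt{\kappa/\eps}$ rounds in the worst case over $k$.
\item For $\kappa=1$, the best ratio in $t$ rounds is $\cos^2\frac{\pi}{4t+2}$.
\item The best one-round ratio lies between $\frac{3}{3+\kappa}$ and $\frac{4}{4+\kappa}$. So the loss of order $\kappa$ in~\cite{ABF} is unavoidable.
\end{itemize}

\subsection{Related Work}

Farahat et al.~\cite{FEGK} implemented distributed greedy CSS, and \cite{ABF} gave the first guarantees. Khanna et al.~\cite{KEDNG} analyzed the one-round algorithm through weak submodularity. They select exactly $k$ columns, but their ratio depends on all small column subsets and is below $1/(2\kappa)$. We know of no earlier improvement of the $O(\kappa/\eps)$ bound as a function of $\kappa$ and $\eps$. Boutsidis, Woodruff and Zhong~\cite{BWZ} approximate the {\em residual} in distributed CSS. That guarantee says nothing about $f$ when $f(\opt)$ is a small fraction of $\norm A_F^2$.

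The design of \pool\ follows Clarkson's linear programming algorithm~\cite{Cla}, which solves a sample and collects the violated constraints. The term $k$ in \eqref{eq:rounds} comes from his argument, and Lemma~\ref{lem:comm} is a form of the sampling lemma~\cite{GW}. Samples and growing pools have also been used for submodular maximization~\cite{KMVV,BENW,LV}. What is new here is the rate of convergence and its optimality.

Chebyshev polynomials and tridiagonal hard instances are classical in first-order optimization~\cite{Nem,Nes}. There, accelerated rates depend on the norm of the whole matrix $B$. Round lower bounds of this type are known for restricted classes of distributed algorithms~\cite{AS,CLZ}. Karmarkar, O'Carroll and Sidford~\cite{KOS} solve $\ell_2$-$\ell_1$ games to accuracy $\eta$ with $\tilde O(\eta^{-2/3})$ matrix-vector products, matching an oracle lower bound of Kornowski and Shamir~\cite{KS}. For a single target in the span of $\opt$, their rate corresponds to the third term of \eqref{eq:rounds} up to logarithmic factors. Our communication bound is a planted variant of pointer chasing~\cite{NW}, which was studied under random partitions in~\cite{CCM}. Assadi and Khanna~\cite{AK} prove round lower bounds for maximum coverage.

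\subsection{Background and Notation}

Norms and inner products of matrices are Frobenius. Rescaling a column of $B$ does not change $f$, and we take the columns to be unit vectors unless stated otherwise. For a linearly independent set $S$, let $\sigma_{\min}(S)$ and $\sigma_{\max}(S)$ be the extreme eigenvalues of its Gram matrix, and let $\kappa(S)=\sigma_{\max}(S)/\sigma_{\min}(S)$. Let $\kappa^*(S)\le\kappa(S)$ be the least value of this ratio over all rescalings of the columns.

As in~\cite{ABF}, each column of $B$ goes to one of $\ell$ machines, independently and uniformly, and every machine can evaluate $f$. Appendix~\ref{app:css} discusses the case $A=B$. One machine is the coordinator.

\begin{defin}
In a {\bf round}, the coordinator sends a message to each machine, and the machines then reply simultaneously. After the last round the coordinator outputs a set of column indices. A protocol is {\bf sublinear} if, as $n\to\infty$ with the other parameters fixed, it uses $\ell\to\infty$ machines, its replies total $o(n/\log n)$ columns and $o(n)$ other bits, and its output has size $o(n)$.
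\end{defin}

Protocols may use shared randomness, and replies are self-delimiting. Each epoch of the algorithm in~\cite{ABF} is one round.

\section{The Pooled Greedy Algorithm}

Consider any process that adds one column at a time to a set $T$. A step that adds $v$ {\em overlooks} a column $w$ if $f(T\cup w)>f(T\cup v)$. Sequential greedy never overlooks anything. Algorithm~\ref{alg} runs in $t+1$ stages of $b$ steps, and uses $t$ rounds. We write $r=(t+1)b$. A step may repeat a column or pick the zero vector, with no gain.

\begin{algorithm}[h]
\caption{\pool$(A,B,t,b)$}\label{alg}
\begin{algorithmic}[1]
\STATE $T\leftarrow\emptyset$; \ $P\leftarrow$ the coordinator's columns and the zero vector
\FOR{stage $j=0,\dots,t$}
\STATE (Coordinator) $b$ times, add to $T$ the $v\in P$ that maximizes $f(T\cup v)$, breaking ties by index
\IF{$j<t$}
\STATE (Coordinator) broadcast these $b$ picks, in order
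\STATE (Parallel) send every column overlooked in this stage; add it to $P$
\ENDIF
\ENDFOR
\STATE Return $T$
\end{algorithmic}
\end{algorithm}

A column in $P$ cannot be overlooked. Hence {\em every column is overlooked in at most one stage}. Our approximation guarantees use only this property, so they hold for every partition. Randomness is needed only to bound the communication.

\begin{lemma}\label{lem:comm}
The expected total number of columns sent to the coordinator is at most $(\ell-1)r$.
\end{lemma}
\begin{proof}
Fix the locations of all columns but $w$. Compare the run in which the coordinator holds $w$ with a run in which it does not. Suppose the first run never picks $w$. By induction, the two runs make the same picks and their pools agree apart from $w$. So $w$ is never overlooked, and is not sent in the second run. Therefore $\Pr[w\text{ is sent}]\le(\ell-1)\Pr[w\in T]$. Now sum over $w$.
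\end{proof}

So \pool\ is sublinear when $\ell\to\infty$ and $\ell r=o(n/\log n)$, if we abort on an event of probability $o(1)$. The proof uses only that the coordinator's share is a random sample. Under an adversarial partition, one extra round can deliver a sample of rate $\sqrt{r/n}$. The coordinator then receives at most $2\sqrt{nr}$ columns in expectation.

\section{Performance analysis of \pool}

Our first result shows that few rounds suffice to match sequential greedy.

\begin{thm}\label{thm:upper}
Let $S$ be any $k$ independent columns of $B$, with $\sigma=\sigma_{\min}(S)$ and $\kappa=\kappa(S)$. For $t\ge3$, the output of \pool\ satisfies
\[ f(T)\ \ge\ \Big(1-\frac{48k}{\sigma r}-\min\Big\{\frac{192\,\kappa}{(t+1)^2},\ \frac{384\,k}{\sigma(t+1)^3}\Big\}\Big)f(S). \]
If $t\ge2k$, the last term can be omitted.
\end{thm}

Taking $S=\opt$, $t$ as in \eqref{eq:rounds} and $b=\lceil 96k/(\sigma\eps(t+1))\rceil$ gives a $(1-\eps)$ approximation with $O(k/(\sigma\eps))$ columns. The key lemma says that the cost of overlooking each column for a fraction of the time is only {\em quadratic} in that fraction.

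\begin{lemma}\label{lem:key}
Let $T$ be built in $r\ge4h$ steps, where $h\ge1$ is an integer, and suppose each column of $S$ is overlooked in at most $h$ steps. Then
\[ f(S)-f(T)\le\Big(\frac{48k}{\sigma r}+\min\Big\{192\,\kappa\frac{h^2}{r^2},\ 384\,\frac k\sigma\frac{h^3}{r^3}\Big\}\Big)f(S). \]
\end{lemma}

\begin{proof}
Let $W$ have the columns $w_1,\dots,w_k$ of $S$. Put $F=f(S)$ and $L=\sigma_{\max}(S)$. Write $\Pi_SA=WX$, let $X_i$ be the rows of $X$, and let $\Lambda=\sum_i\norm{X_i}$. Then $\norm X^2\le F/\sigma$ and $\Lambda^2\le kF/\sigma$.

Let $T_s$ be the first $s$ picks, $Y_s=A-\Pi_{T_s}A$ the residual, and $\Gamma_s=F-f(T_s)$ the gap. Step $s\in\{0,\dots,r-1\}$ gains $\delta_s=\Gamma_s-\Gamma_{s+1}$. We may assume $\Gamma_r>0$. Since $\ip{Y_s,A}=\norm{Y_s}^2$, expanding $\norm{A-WX-Y_s}^2\ge0$ gives
\begin{equation}\label{eq:gap}
\Gamma_s\le2\ip{Y_s,WX}\le2\sum_i\norm{X_i}\,\norm{w_i^\top Y_s}.
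\end{equation}
The gain of a column $w$ outside the span of $T_s$ is $\norm{w^\top Y_s}^2/\norm{w-\Pi_{T_s}w}^2$. Hence, whenever $\norm w\le1$,
\begin{equation}\label{eq:small}
\norm{w^\top Y_s}^2\le\delta_s\qquad\text{if step $s$ does not overlook $w$.}
\end{equation}

Let $m=r-2h+1\ge r/2$ and fix $0\le s<m$. Consider the window of steps $s,\dots,s+2h-1$, whose total gain is $\Delta_s=\Gamma_s-\Gamma_{s+2h}$. Let $O_s$ be the set of $i$ such that step $s$ overlooks $w_i$. For $i\in O_s$, choose $h$ steps $s'$ of the window that do not overlook $w_i$. For each of them,
$\norm{w_i^\top Y_s}\le\sqrt{\delta_{s'}}+\norm{w_i^\top(Y_s-Y_{s'})}$.
Averaging and applying Cauchy--Schwarz, we get
\[ \norm{w_i^\top Y_s}\le\sqrt{\Delta_s/h}+a_i,\qquad a_i^2=\frac1h\sum_{s'=s}^{s+2h-1}\norm{w_i^\top(Y_s-Y_{s'})}^2 . \]
The projections are nested, so $\norm{Y_s-Y_{s'}}^2=\Gamma_s-\Gamma_{s'}\le\Delta_s$. It follows that $a_i^2\le2\Delta_s$ and $\sum_ia_i^2\le2L\Delta_s$. Thus $\sum_{i\in O_s}\norm{X_i}a_i\le\sqrt{2\Delta_s}\,q_s$, where
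\[ q_s=\min\Big\{\Big(L\sum_{i\in O_s}\norm{X_i}^2\Big)^{1/2},\ \sum_{i\in O_s}\norm{X_i}\Big\}. \]
With $\hat\delta_s=\max\{\delta_s,\Delta_s/h\}$, inequalities \eqref{eq:gap} and \eqref{eq:small} now give
\begin{equation}\label{eq:step}
\Gamma_s\le2\,\hat\delta_s^{1/2}\big(\Lambda+\sqrt{2h}\,q_s\big).
\end{equation}

We track the reciprocal of the gap. Since $\Gamma_s$ is positive and nonincreasing,
\[ \sum_{s<m}\frac{\hat\delta_s}{\Gamma_s^2}\le\sum_{s<m}\Big(\frac1{\Gamma_{s+1}}-\frac1{\Gamma_s}\Big)+\frac1h\sum_{s<m}\Big(\frac1{\Gamma_{s+2h}}-\frac1{\Gamma_s}\Big)\le\frac3{\Gamma_r}. \]
Let $\bar q$ be the mean of $q_0,\dots,q_{m-1}$. By \eqref{eq:step} and Jensen's inequality, the left side is at least $\frac m4(\Lambda+\sqrt{2h}\,\bar q)^{-2}$. Hence
\[ \Gamma_r\le\frac{24}{m}\big(\Lambda^2+2h\bar q^2\big). \]
Each $i$ belongs to at most $h$ of the sets $O_s$, so $\bar q^2\le\min\{Lh\norm X^2/m,\ h^2\Lambda^2/m^2\}$. Substituting the bounds on $m$, $\norm X$ and $\Lambda$ proves the lemma.
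\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Apply Lemma~\ref{lem:key} with $h=b$. For the last claim, note that at most $k$ stages overlook a column of $S$. So if $t\ge2k$, at least $r/2$ steps satisfy $\Gamma_s\le2\Lambda\sqrt{\delta_s}$, by \eqref{eq:gap} and \eqref{eq:small}. Assuming $\Gamma_r>0$, each such step raises $1/\Gamma_s$ by at least $1/(4\Lambda^2)$. Thus $\Gamma_r\le8\Lambda^2/r$.
\end{proof}

\section{The Exact Approximation Ratio}

We now fix $t$ and let $b$ grow. The worst case is described by a small matrix problem, which will also generate our lower bounds. Vectors in $\mathbb R^{t+1}$ are indexed by $0,\dots,t$, with standard basis $e_0,\dots,e_t$.

\begin{defin}
For $t\ge1$, a {\bf chain} is a triple $(H,G,x)$, where $0\ne x\in\mathbb R^{t+1}$, $G$ is positive definite, and $H$ is tridiagonal with $0\preceq H\preceq G$. Its {\bf deficit} is
\[ \frac{\omega(H)\,x_0^2-x^\top Hx}{x^\top Gx},\qquad\text{where }\ \omega(H)=\min\{z^\top Hz:\ z_0=1,\ z_t=0\}. \]
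Let $c_t(\kappa)$ be the supremum of the deficit over chains in which $G$ has condition number at most $\kappa$. Define $\rho_t(\kappa)=1/(1+c_t(\kappa))$.
\end{defin}

\begin{thm}\label{thm:exact}
Let $t\ge1$, and let $S$ be any $k$ columns with $\kappa^*(S)\le\kappa$. The output of \pool\ satisfies
\[ f(T)\ge\Big(\rho_t(\kappa)-8\sqrt{(t+1)k\kappa/b}\Big)f(S). \]
\end{thm}

The next lemma, proved in Appendix~\ref{app:chain}, gives \eqref{eq:rho} and the closed forms in the introduction.

\begin{lemma}\label{lem:chain}
We have $\kappa/(4t^2)\le c_t(\kappa)\le\kappa\tan^2\frac\pi{4t+2}$. The upper bound is attained when $\kappa=1$, and is attained up to a factor $1-o(1)$ as $t^2/\kappa\to\infty$. All of this remains true if $G$ is required to have unit diagonal.
\end{lemma}

{\bf Proof outline for Theorem~\ref{thm:exact}.} Group the columns of $S$ by the stage that overlooks them. Each stage has a step with very small gain. At that step, the residual is nearly orthogonal to all groups but one. If it were exactly orthogonal, we would have the tridiagonal structure of the conjugate gradient method. The following lemma treats that ideal case. We then make the orthogonality exact by adding $t+1$ coordinates.

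\begin{lemma}\label{lem:ideal}
Let $a,y_0,\dots,y_t,w_0,\dots,w_t$ be vectors in a Euclidean space such that
\begin{equation}\label{eq:nested}
\ip{y_i,y_j}=\ip{a,y_j}=\norm{y_j}^2\qquad(i\le j),
\end{equation}
and $\ip{y_i,w_j}=0$ for $i\ne j$. Suppose the Gram matrix of the $w_j$ is $\preceq G$, where $G$ has condition number at most $\kappa$. Then for every $x$,
\[ \norm{y_t}^2\le\Big\|a-\sum_jx_jw_j\Big\|^2+c_t(\kappa)\,x^\top Gx . \]
\end{lemma}

\begin{proof}
Put $y_{t+1}=0$. By \eqref{eq:nested}, the vectors $d_i=y_i-y_{i+1}$ are pairwise orthogonal, and the projection $\Pi$ onto their span satisfies $\Pi a=y_0$. We have $\ip{w_j,d_i}=0$ unless $i\in\{j-1,j\}$. So the Gram matrix $H$ of the vectors $\Pi w_j$ is tridiagonal, and $0\preceq H\preceq G$. Define
\[ \Phi(z)=\Big\|y_0-\sum_jz_j\Pi w_j\Big\|^2=\norm{y_0}^2-2z_0\ip{y_0,w_0}+z^\top Hz . \]
Then $\Phi(x)\le\norm{a-\sum_jx_jw_j}^2$. If $z_t=0$, the vector $y_0-\sum_jz_j\Pi w_j$ has inner product $\norm{y_t}^2$ with $y_t$, so $\norm{y_t}^2\le\Phi(z)$. Minimizing over such $z$ with $z_0=x_0$ gives
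\[ \norm{y_t}^2-\Phi(x)\le\omega(H)x_0^2-x^\top Hx\le c_t(\kappa)\,x^\top Gx.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $F=f(S)$ and $c=c_t(\kappa)\ge0$, and assume $f(T)<F$. Rescale the columns of $S$ to get a matrix $W$ whose Gram matrix has spectrum in $[1/\kappa,1]$. These columns have norm at most $1$, so \eqref{eq:small} applies. Define $X$ by $WX=\Pi_SA/(1+c)$. Then
\begin{equation}\label{eq:X}
\norm{A-WX}^2+c\norm{WX}^2=\norm A^2-\frac F{1+c},\qquad\norm X^2\le\frac{\kappa F}{(1+c)^2}.
\end{equation}

In stage $i$, take a step of smallest gain $\theta_i$, and let $y_i$ be the residual just before it. Then $\sum_i\theta_i\le F/b$, and \eqref{eq:nested} holds with $a=A$.

Partition $S$ into $S_0,\dots,S_t$ so that columns of $S_j$ are not overlooked outside stage $j$. Write $X=\sum_jx_jX^{(j)}$, where $X^{(j)}$ has norm $1$ and is supported on the rows indexed by $S_j$. Put $W_j=WX^{(j)}$. If $S_j$ is empty, let $x_j=0$ and let $W_j$ be a new unit vector orthogonal to everything else. The Gram matrix $G$ of the $W_j$ has spectrum in $[1/\kappa,1]$. Also $\norm x=\norm X$ and $\sum_jx_jW_j=WX$.

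Let $E_{ij}=\ip{y_i,W_j}$ for $i\ne j$, and let $E_{jj}=E_{t+1,j}=0$. By \eqref{eq:small}, $E_{ij}^2\le|S_j|\theta_i$. Hence $\norm E^2\le kF/b$. Take new orthonormal vectors $\xi_0,\dots,\xi_t$ and a parameter $\gamma>0$, and set
\[ a'=A+\gamma\sum_l\xi_l,\qquad y_i'=y_i+\gamma\sum_{l\ge i}\xi_l,\qquad w_j'=W_j-\frac1\gamma\sum_l(E_{lj}-E_{l+1,j})\xi_l . \]
These vectors satisfy \eqref{eq:nested}, and $\ip{y_i',w_j'}=\ip{y_i,W_j}-E_{ij}=0$ for $i\ne j$. The added parts of the $w_j'$ have Gram matrix $\preceq\nu I$, where $\nu=4kF/(b\gamma^2)$. The matrix $G+\nu I$ has condition number at most $\kappa$, so Lemma~\ref{lem:ideal} gives
\[ \norm{y_t}^2\le\norm{A-WX}^2+2(t+1)\gamma^2+2\nu\norm X^2+c\big(\norm{WX}^2+\nu\norm X^2\big). \]
Now use $f(T)\ge\norm A^2-\norm{y_t}^2$, then \eqref{eq:X}, and then $2+c\le2(1+c)^2$:
\[ f(T)\ge\frac F{1+c}-2(t+1)\gamma^2-\frac{8k\kappa F^2}{b\gamma^2}. \]
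Choosing $\gamma$ to make the last two terms equal proves the theorem.
\end{proof}

\section{Lower Bounds for All Protocols}

Both guarantees are best possible, even when $A$ has a single column.

\begin{thm}\label{thm:lower-exact}
Fix $t\ge1$, $\kappa\ge1$ and $\delta>0$, and let $k=t+1$. For every sublinear $t$-round protocol there are arbitrarily large instances, each with a unique optimum and $\kappa^*(\opt)\le\kappa$, on which the output satisfies $f(T)\le(\rho_t(\kappa)+\delta)f(\opt)$ with probability $1-o(1)$.
\end{thm}

\begin{thm}\label{thm:lower-all}
Fix $k$, $0<\sigma\le\frac12$, $L\ge2$, $0<\eps\le\frac18$, and
\[ 1\le t\le\tfrac1{12}\min\Big\{k,\ \sqrt{L/(\sigma\eps)},\ \big(k/(\sigma\eps)\big)^{1/3}\Big\}. \]
For every sublinear $t$-round protocol there are arbitrarily large instances on which $f(T)\le(1-2\eps)f(\opt)$ with probability $1-o(1)$. In these instances $A$ lies in the span of an optimal set with $\sigma_{\min}(\opt)\ge\sigma$ and $\sigma_{\max}(\opt)\le L$.
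\end{thm}

{\bf Proof outline.} Given a chain, we build optimal columns with Gram matrix $G$. Each has a public part, with Gram matrix $G-H$, which it shares with many decoys. Each also has a hidden part, with Gram matrix $H$. As $H$ is tridiagonal, the hidden parts can be laid along a path of random coordinates. A machine cannot tell an optimal column from a decoy until the previous column on the path is known. So each round reveals one column.

\subsection{A hidden path}

There are $K=g(t+1)$ lists, indexed by a {\em level} $j\in\{0,\dots,t\}$ and by $a\in[g]$. Each list has $N$ slots, and each slot contains an independent uniform {\em background} pair from $[M]^2$, where $M=N^2$. Let $p_0=1$, and let $p_1,\dots,p_{t+1}\in[M]$ be independent and uniform. In each list $(j,a)$, an independent uniform slot $I_{j,a}$ is {\em planted}: its content is replaced by $\pi_j=(p_j,p_{j+1})$. The slots go to the machines independently and uniformly. The next lemma is proved in Appendix~\ref{app:path}.

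\begin{lemma}\label{lem:path}
Suppose a $t$-round protocol has replies of total length at most $C$ bits, and outputs at most $R$ slots. Then it outputs a planted slot of level $t$ with probability at most $K^2/\ell+K\sqrt{C/N}+R/N$.
\end{lemma}

Call the input {\em clean} if no background pair of any level $j$ has first entry $p_j$ or second entry $p_{j+1}$. This fails with probability at most $2K/N$.

\subsection{From chains to instances}

Let $(H,G,x)$ be a chain with $H$ positive definite, and let $\zeta$ be a real number. Cholesky factorization in reverse order gives $H=U^\top U$, where column $j$ of $U$ is $\alpha_je_j+\alpha_j'e_{j+1}$, with $\alpha_j>0$ and $\alpha_t'=0$. Take the following vectors in mutually orthogonal subspaces:
\begin{itemize}
\item $d_0,\dots,d_t$ with Gram matrix $G-H$;
\item orthonormal $\xi_{j,p}$, for $0\le j\le t+1$ and $p\in[M]$;
\item for each $j$, vectors $\eta_{j,1},\dots,\eta_{j,g}$ with sum zero, to be specified.
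\end{itemize}
Define
\[ w_j(p,q)=d_j+\alpha_j\xi_{j,p}+\alpha_j'\xi_{j+1,q},\qquad u=\sum_jx_jd_j+\frac\zeta{\alpha_0}\,\xi_{0,1}. \]
The target is $A=u$, which does not depend on the random choices. A slot of list $(j,a)$ containing $(p,q)$ becomes the column $w_j(p,q)/\sqrt g+\eta_{j,a}$, normalized if necessary. The vectors $w_j=w_j(p_j,p_{j+1})$ have Gram matrix $G$.

\begin{lemma}\label{lem:value}
On a clean input, any set $T$ that misses all planted columns of some level satisfies
\[ f(T)\le V:=x^\top(G-H)x+\zeta^2/\omega(H). \]
\end{lemma}
\begin{proof}
Let $j$ be the missing level. The span of $T$ lies in the orthogonal sum of three spaces. The first is spanned by the $d_i$, and captures $x^\top(G-H)x$. The second is spanned by the $\eta_{i,a}$ and the $\xi_{i,p}$ with $p\ne p_i$, and is orthogonal to $u$. The third is spanned by $w_i-d_i$ for $i\ne j$. It captures the maximum of $\zeta^2z_0^2/z^\top Hz$ over $z\ne0$ with $z_j=0$. Since $H$ is tridiagonal and $z_j=0$, zeroing the entries after position $j$ cannot increase $z^\top Hz$. Hence $z^\top Hz\ge\omega(H)z_0^2$.
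\end{proof}

Each column is described by $O(\log N)$ bits, so a sublinear protocol has $C,R=o(N)$. By Lemma~\ref{lem:path} and averaging, for large $N$ there is a clean input on which it outputs a planted column of level $t$ with probability $o(1)$. On that input,
\begin{equation}\label{eq:stuck}
f(T)\le V\quad\text{with probability }1-o(1).
\end{equation}
It remains to compare $V$ with the optimum.

\begin{proof}[Proof of Theorem~\ref{thm:lower-exact}]
Take a chain with condition number at most $\kappa$ and deficit $c>0$ close to $c_t(\kappa)$. We may assume $H\succ0$. Indeed, replacing $H$ by $(1-\iota)H+\iota\lambda_{\min}(G)I$ lowers the deficit by at most $O(\iota)$.

Let $g=1$, $\eta_{j,1}=0$ and $\zeta=\omega(H)x_0$. Then
\[ \Big\langle u,\sum_jx_jw_j\Big\rangle=x^\top(G-H)x+\omega(H)x_0^2=V=(1+c)\,x^\top Gx . \]
So the planted set has value at least $V^2/x^\top Gx=(1+c)V$. By Lemma~\ref{lem:value}, it is the unique optimum of size $t+1$. Its Gram matrix before normalization is $G$, so $\kappa^*(\opt)\le\kappa$. The theorem follows from \eqref{eq:stuck}.
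\end{proof}

If $G$ has unit diagonal, this proof gives $\kappa(\opt)\le\kappa$. So the estimates of Lemma~\ref{lem:chain} apply under either normalization. In particular, a ratio of $1-\eps$ requires $c_t(\kappa)\le\eps/(1-\eps)$, and strict inequality suffices by Theorem~\ref{thm:exact}. As $\eps\to0$ this forces $t^2/\kappa\to\infty$, and there $c_t(\kappa)=(1+o(1))\,\pi^2\kappa/(16t^2)$. The optimal number of rounds is therefore $(\frac\pi4+o(1))\sqrt{\kappa/\eps}$.

\begin{proof}[Proof of Theorem~\ref{thm:lower-all}]
Let $g=\lfloor k/(t+1)\rfloor$, so that $g\ge2$ and $g\ge k/(4t)$. Put $\lambda=\min\{L,g\}/8$, and define
\[ z^\top Hz=\lambda\Big(\frac{z_0^2}t+\sum_{i<t}(z_i-z_{i+1})^2\Big),\quad G=H+\sigma I,\quad x=\mathbf 1,\quad\zeta=\frac\lambda t . \]
Since $0\prec H\preceq4\lambda I$, the spectrum of $G$ lies in $[\sigma,L]$. Also $G_{jj}\le2\lambda+\sigma\le g/2$, so $s_j=(g-G_{jj})/(g-1)$ lies in $[\frac12,2]$.

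Let $J$ be the $g\times g$ matrix with all entries $1/g$, and give $\eta_{j,1},\dots,\eta_{j,g}$ the Gram matrix $s_j(I-J)$. Then all columns are unit vectors. The planted ones have Gram matrix $G\otimes J+\mathrm{diag}(s)\otimes(I-J)$, whose eigenvalues are those of $G$ and the $s_j$. Add $k-K$ publicly known orthonormal columns in new coordinates. With the planted columns they form a set of size $k$ whose spectrum lies in $[\sigma,L]$.

We have $Hx=\zeta e_0$ and $U^\top e_0=\alpha_0e_0$, so $Ux=(\zeta/\alpha_0)e_0$. This says that $u=\sum_jw_j$. The planted columns of level $j$ sum to $\sqrt g\,w_j$, so our set spans $u$ and is optimal. Its value is $x^\top Gx=\sigma(t+1)+\zeta$. On the other hand $\omega(H)=2\zeta$, so $V=\sigma(t+1)+\zeta/2$. Therefore
\[ \frac{f(\opt)}{f(\opt)-V}=2+\frac{2\sigma t(t+1)}\lambda\le2+\max\Big\{\frac{32\sigma t^2}L,\ \frac{128\sigma t^3}k\Big\}\le2+\frac1{4\eps}\le\frac1{2\eps}. \]
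The theorem follows from \eqref{eq:stuck}.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ABF} J. Altschuler, A. Bhaskara, G. Fu, V. Mirrokni, A. Rostamizadeh, M. Zadimoghaddam. Greedy column subset selection: new bounds and distributed algorithms. ICML 2016.
\bibitem{AS} Y. Arjevani, O. Shamir. Communication complexity of distributed convex learning and optimization. NIPS 2015.
\bibitem{AK} S. Assadi, S. Khanna. Tight bounds on the round complexity of the distributed maximum coverage problem. SODA 2018.
\bibitem{BENW} R. Barbosa, A. Ene, H. Nguyen, J. Ward. A new framework for distributed submodular maximization. FOCS 2016.
\bibitem{BWZ} C. Boutsidis, D. Woodruff, P. Zhong. Optimal principal component analysis in distributed and streaming models. STOC 2016.
\bibitem{CCM} A. Chakrabarti, G. Cormode, A. McGregor. Robust lower bounds for communication and stream computation. STOC 2008.
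\bibitem{CLZ} Z. Chen, L. Luo, Z. Zhang. Communication lower bounds for distributed convex optimization: partition data on features. arXiv:1612.00599.
\bibitem{Cla} K. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. J. ACM, 1995.
\bibitem{FEGK} A. Farahat, A. Elgohary, A. Ghodsi, M. Kamel. Greedy column subset selection for large-scale data sets. arXiv:1312.6838.
\bibitem{GW} B. G\"artner, E. Welzl. A simple sampling lemma: analysis and applications in geometric optimization. Discrete Comput. Geom., 2001.
\bibitem{KOS} I. Karmarkar, L. O'Carroll, A. Sidford. Solving matrix games with near-optimal matvec complexity. arXiv:2601.02347.
\bibitem{KEDNG} R. Khanna, E. Elenberg, A. Dimakis, S. Negahban, J. Ghosh. Scalable greedy feature selection via weak submodularity. AISTATS 2017.
\bibitem{KS} G. Kornowski, O. Shamir. The oracle complexity of simplex-based matrix games. arXiv:2412.06990.
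\bibitem{KMVV} R. Kumar, B. Moseley, S. Vassilvitskii, A. Vattani. Fast greedy algorithms in MapReduce and streaming. SPAA 2013.
\bibitem{LV} P. Liu, J. Vondr\'ak. Submodular optimization in the MapReduce model. SOSA 2019.
\bibitem{Nem} A. Nemirovsky. Information-based complexity of linear operator equations. J. Complexity, 1992.
\bibitem{Nes} Y. Nesterov. {\em Introductory Lectures on Convex Optimization}. Kluwer, 2004.
\bibitem{NW} N. Nisan, A. Wigderson. Rounds in communication complexity revisited. SIAM J. Comput., 1993.
\end{thebibliography}

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:chain}}\label{app:chain}

\paragraph{Upper bound.} Scale the chain so that $I/\kappa\preceq G\preceq I$, and write $\omega=\omega(H)$. Let $\theta_0=\frac\pi{4t+2}$ and $a=\tan^2\theta_0$. For $\lambda\in[0,1]$, define $\theta\in[\theta_0,\pi/2]$ by $\sin^2\theta=(\lambda+a)/(1+a)$, and let
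\[ p(\lambda)=\sin\theta_0\,\frac{\sin((2t+1)\theta)}{\sin\theta}. \]
This is a polynomial of degree $t$ in $\lambda$, with $p(0)=1$ and $p(\lambda)^2\le a/(\lambda+a)$. So $q=(1-p)/\lambda$ is a polynomial of degree $t-1$, and on $[0,1]$,
\[ 2q-\lambda q^2=\frac{1-p^2}\lambda\ge\frac1{\lambda+a}. \]
Since $H$ is tridiagonal, $z=q(H)e_0$ has $z_t=0$. Hence
\[ \psi:=e_0^\top(H+aI)^{-1}e_0\le2z_0-z^\top Hz\le2z_0-\omega z_0^2, \]
which implies $\omega\psi\le1$. By Cauchy--Schwarz, $x_0^2\le\psi\,x^\top(H+aI)x$. Thus
$\omega x_0^2-x^\top Hx\le a\norm x^2\le a\kappa\,x^\top Gx$.

\paragraph{The construction.} Fix $\phi\in(0,\pi/2)$, and let $\theta=\phi/(2t)$ and $\beta=2\tan\theta\tan\phi$. Identify quadratic forms with their matrices, and put
\[ Q_-(z)=\beta z_0^2+\sum_{i<t}(z_i-z_{i+1})^2,\qquad Q_+(z)=\sum_{i<t}(z_i+z_{i+1})^2, \]
\[ D=Q_-+Q_+,\qquad H=Q_--\tan^2\!\theta\;Q_+,\qquad G=\tfrac1\kappa D+(1-\tfrac1\kappa)H,\qquad x=\mathbf 1 . \]
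The matrix $\cos^2\!\theta\,H$ is tridiagonal, with off-diagonal entries $-1$ and diagonal
\[ (\cos2\theta+\sin2\theta\tan\phi,\ \ 2\cos2\theta,\ \dots,\ 2\cos2\theta,\ \ \cos2\theta). \]
It annihilates the positive vector $v_i=\cos(\phi-2i\theta)$. Its quadratic form is therefore $\sum_{i<t}v_iv_{i+1}(z_i/v_i-z_{i+1}/v_{i+1})^2\ge0$. So $0\preceq H\preceq G\preceq D$ and $G\succeq D/\kappa$. The matrix $D=\mathrm{diag}(2+\beta,4,\dots,4,2)$ is diagonal, and rescaling coordinates does not change the deficit. After rescaling $D$ to $I$, we have a chain with condition number at most $\kappa$.

We compute its deficit in the original coordinates. The vector $z_i=\sin(\phi-2i\theta)/\sin\phi$ has $z_0=1$, $z_t=0$, and $(Hz)_i=0$ for $0<i<t$. It is thus a minimizer in the definition of $\omega$, and $\omega=(Hz)_0=\beta+2\tan\theta\cot\phi$. Also $x^\top Hx=\beta-4t\tan^2\theta$ and $x^\top Gx\le\beta+4t/\kappa$. The deficit is at least
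\begin{equation}\label{eq:deficit}
\frac{2t\tan^2\theta+\tan\theta\cot\phi}{2t/\kappa+\tan\theta\tan\phi}.
\end{equation}

\paragraph{Three choices of $\phi$.} First take the limiting chain $\theta=\beta=0$. Here $\omega=1/t$, $x^\top Hx=0$ and $x^\top Gx=4t/\kappa$, so the deficit is $\kappa/(4t^2)$. All the ratios $G_{ii}/D_{ii}$ are equal, so the rescaled $G$ has constant diagonal.

Second, for $\kappa=1$ take $\theta=\frac\pi{4t+2}$. Then $\phi=\pi/2-\theta$, and \eqref{eq:deficit} equals $\tan^2\theta$. The rescaled $G$ is the identity.

Third, fix $\phi$ and let $t^2/\kappa\to\infty$. Then $\beta=O(1/t)$, and \eqref{eq:deficit} is at least $(1-o(1))\kappa\phi^2/(4t^2)$. The ratios $H_{ii}/D_{ii}$ are all $\frac12+O(1/t)$, so the ratios $G_{ii}/D_{ii}$ agree up to a factor $1+C_\phi/t$, where $C_\phi$ depends only on $\phi$. Rescaling $G$ to unit diagonal multiplies its condition number by at most this factor. To compensate, run the construction with $\max\{1,\kappa/(1+C_\phi/t)\}$ in place of $\kappa$, which costs a factor $1-o(1)$. Letting $\phi\to\pi/2$ completes the proof. \qed

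\subsection{Proof of Lemma~\ref{lem:path}}\label{app:path}

Call the positions $I=(I_{j,a})$ {\em good} if the planted slots lie on $K$ distinct machines, none of which is the coordinator. This fails with probability at most $K^2/\ell$. From now on, condition on the protocol's coins, the assignment of slots to machines, and the background pairs in the coordinator's slots. The positions $I$ remain uniform.

For $-1\le j\le t$, let $\mathcal D_j$ be the experiment in which $I$ and $p$ are drawn as before, but only levels $0,\dots,j$ are planted. The true experiment is $\mathcal D_t$. Let $\tau_j$ be the replies of the first $j$ rounds. Fix a good $I$, and let $\eps_j$ be the total variation distance between the laws of $(\tau_j,p)$ under $\mathcal D_j$ and $\mathcal D_{j-1}$. Clearly $\eps_0=0$.

Given $p$, the machines have independent inputs. A partial transcript occurs exactly when each machine's input is consistent with that machine's replies. Its probability is therefore a product with one factor per machine.

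Fix $j\ge1$, and call the $g$ machines with the slots $I_{j,a}$ the {\em holders}. Let $\tau_j^-$ consist of $\tau_{j-1}$ and the holders' replies in round $j$. Let $Z_a$ be the background pair in slot $I_{j,a}$. For a holder whose input is pure background, define
\[ \Psi_a(\tau_j^-,\pi)=\frac{\Pr[\text{holder $a$ is consistent with }\tau_j^-\mid Z_a=\pi]}{\Pr[\text{holder $a$ is consistent with }\tau_j^-]}. \]
Passing from $\mathcal D_{j-1}$ to $\mathcal D_j$ changes only the holders' factors. Hence
\[ \eps_j=\E_{\mathcal D_{j-1}}\Big(1-\prod_a\Psi_a(\tau_j^-,\pi_j)\Big)_+ . \]
The holders have pure background input under both $\mathcal D_{j-1}$ and $\mathcal D_{j-2}$. By the product structure, their replies in round $j$ have the same conditional law given $(\tau_{j-1},p)$ in the two experiments. So the two laws of $(\tau_j^-,p)$ are at distance $\eps_{j-1}$. The integrand lies in $[0,1]$ and is at most $\sum_a(1-\Psi_a)_+$. Thus
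\begin{equation}\label{eq:hybrid}
\eps_j\le\eps_{j-1}+\sum_a\E_{\mathcal D_{j-2}}\big(1-\Psi_a(\tau_j^-,\pi_j)\big)_+ .
\end{equation}

Under $\mathcal D_{j-2}$ the input involves only $p_0,\dots,p_{j-1}$. So $\pi_j$ is uniform and independent of $\tau_j^-$. By Bayes' rule, $\Psi_a(\tau_j^-,\cdot)$ is the density of $Z_a$ given $\tau_j^-$, relative to the uniform law. The $a$th term of \eqref{eq:hybrid} is therefore the expected distance of this conditional law from uniform. By Pinsker's and Jensen's inequalities, it is at most the square root of the mutual information between $Z_a$ and $\tau_j^-$. This is at most the square root of the information between $Z_a$ and $\tau_t$, under $\mathcal D_{j-2}$.

The input in $\mathcal D_{j-2}$ does not depend on $I_{j,a}$. The $N$ pairs of list $(j,a)$ are independent, so their mutual informations with $\tau_t$ sum to at most the entropy of $\tau_t$, which is at most $C$. Averaging over $I_{j,a}$ bounds each term of \eqref{eq:hybrid} by $\sqrt{C/N}$. Summing over $j$ and $a$ gives
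\[ \E_I\big[\mathbf 1_{I\text{ good}}\ \eps_t\big]\le K\sqrt{C/N}. \]

For good $I$ the output is a function of $\tau_t$. Under $\mathcal D_{t-1}$ the output is independent of the positions $I_{t,a}$, so it contains one of them with probability at most $R/N$. Adding the three bounds proves the lemma. \qed

\subsection{The case $A=B$}\label{app:css}

When $A=B$, no machine holds the target, and $f$ is evaluated from a sketch, as in~\cite{ABF}. Let $\Omega$ be a shared $n\times d$ matrix of independent $\mathcal N(0,1/d)$ entries. For a fixed $T$, Bernstein's inequality gives $\norm{\Pi_TA\Omega}^2=(1\pm\eps)f(T)$ except with probability $2e^{-c\eps^2d}$, for an absolute constant $c>0$. So $d=O(r\eps^{-2}\log n)$ suffices for all sets of size at most $r$, where $r\ge k$. The sketch $A\Omega$ is a sum of local contributions and takes one preliminary round to collect. Running \pool\ on it preserves Theorems~\ref{thm:upper} and~\ref{thm:exact} up to a factor $1-2\eps$, with high probability.

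Theorem~\ref{thm:lower-exact} also extends to $A=B$, for outputs of size $o(\sqrt n)$, even if an accurate sketch is supplied for free. Take its instance $(u,B)$, scaled so that $\norm u=1$ and $\norm B\le1$. Let $A'=B'$ consist of $B$ and the $N$ public columns $N^{-1/4}u+\chi_i$, where the $\chi_i$ are new orthonormal vectors. Write $f_u$ and $f_{A'}$ for the two objectives, and let $|T|=o(\sqrt N)$.

Since $\sum_i\norm{\Pi_T\chi_i}^2\le|T|$, we have $f_{A'}(T)/\sqrt N=f_u(T)+o(1)$. Suppose $T$ contains $h\ge1$ public columns, and let $y=1-f_u(T\cap B)$. Then
\[ 1-f_u(T)=\min_s\Big\{(1-s)^2y+s^2\frac{\sqrt N}h\Big\}=\frac y{1+yh/\sqrt N}=y-o(1). \]
Hence $f_{A'}(T)/\sqrt N=f_u(T\cap B)+o(1)$, uniformly in $T$. For large $N$ the planted set is still the unique optimum. Lemma~\ref{lem:path} still applies when every machine knows the sketch $N^{1/4}u$, and so the bound on the ratio is unchanged.

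\end{document}
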